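\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hthm}[theorem]{Halting Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\eps}{\epsilon}

\title{Recognizing the unknot by braid foliations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birman and Hirsch decide whether a closed braid is unknotted by comparing it, up to conjugacy, with the boundaries of a finite list of foliated discs. We give a short proof that their algorithm is correct. A foliated disc is recorded as a sequence of chord diagrams, for which embeddability is a single condition. Closed leaves do not have to be removed from a spanning disc, because they can be left out of the record. The halting bound comes from a splitting sphere for the knot and its longitude, together with a pigeonhole argument. For a braid word of length $k$ it suffices to list the discs which meet the axis at most $6\cdot 2^{504k}$ times. The original bound exceeds $2^{3024k}$.
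\end{abstract}

\section{Introduction}

Our aim is a short proof of the main theorem of Birman and Hirsch \cite[Theorem 6.1]{BH}, including the Halting Theorem on which it rests. Let $\beta$ be a word of length $k$ in the Artin generators of $B_n$ whose closure is a knot. Their algorithm lists the foliated discs bounded by closed $n$--braids, ordered by the number $v$ of points in which they meet the braid axis. It tests each boundary for conjugacy with $\beta$, and it stops once $v$ has reached
\begin{equation}\label{eq:BH}
28\,t\,2^{7t+2},\qquad\text{where } t=324n+432k-376 .
\end{equation}
To justify it, four things have to be done:
\begin{enumerate}
\item decide which combinatorial foliations belong to embedded discs;
\item compute the braid on the boundary of such a disc;
\item show that every unknotted closed braid appears on the list;
\item show that $\beta$, if it appears at all, appears before the search stops.
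\end{enumerate}

We first recall the earlier work, and what we take from it.
\begin{itemize}
\item Braid foliations are due to Bennequin \cite{Be} and were developed by Birman and Menasco; see \cite{BF}. The treatment of problems 1--3 in \cite{BH} uses two theorems from that theory: closed leaves can be removed, and a decorated foliation determines its embedding. The rule which we use for the boundary word is that of \cite{BH}, and so is the operation in Lemma~\ref{lem:stab}. Birman, Boldi, Rampichini and Vigna \cite{BBRV} enumerate discs by sequences of half-planes. Our movies are a variant of their idea.

\item For problem 4, \cite{BH} triangulates the knot exterior and appeals to the existence of a fundamental normal spanning disc. That theorem goes back to Haken \cite{Hak}; the account in \cite[Section 5]{Has} reduces it to five cases and settles these by arguments from \cite{JO,JT}. The size of the disc is then estimated by Lemma 6.1 of Hass, Lagarias and Pippenger \cite{HLP}.

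\item The corresponding theorem for splitting spheres is due to Haken and Schubert \cite{Sc}; see also \cite[Chapter 4]{Ma}. Our Lemma~\ref{lem:fund} is this theorem, and its proof keeps their main step, that no curve of intersection separates both summands. Replacing a knot by the link which it forms with its longitude is folklore. Bounding solutions of linear systems by following a line segment through the lattice is an idea from integer programming; see Pottier \cite{Po}.

\item Many other algorithms for the unknot are now known, among them those of Dynnikov \cite{Dy} and Lackenby \cite{La}. We are concerned only with the one in \cite{BH}.
\end{itemize}

The savings come from four places. First, we record only the \emph{arcs} in which a disc meets the fibers. Planarity of a graph shows that the record again describes a disc, so we need neither of the two theorems on foliations. Second, a splitting sphere has no boundary and needs no neighborhood of the knot to be triangulated. The triangulation then takes one paragraph, and the five cases become one. Third, moving a single edge of the triangulation shows that a cut-and-paste strictly lowers weight, so no intermediate surface has to be normalized. Fourth, counting carries in addition replaces the theory of vertex solutions and Hilbert bases, and gives a better estimate.

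No result of \cite{BH} is used. Besides general position and the usual correspondence between closed braids and conjugacy classes, we quote only the two basic properties of normal coordinates stated in Section~\ref{sub:sphere}. Like \cite{BH}, the algorithm calls two standard subroutines: one turns a knot diagram into a closed braid \cite{Vo}, and the other decides whether two words in $B_n$ are conjugate \cite{Ga,BKL}.

Section~\ref{sec:fol} fixes the vocabulary. Section~\ref{sec:movies} solves problems 1 and 2, Section~\ref{sec:enum} solves problem 3, and Section~\ref{sec:halt} solves problem 4. The algorithm and the main theorem are in Section~\ref{sec:alg}.

\section{Braid foliations}\label{sec:fol}

Let $A\subset S^3=\mathbb R^3\cup\{\infty\}$ be the $z$--axis together with $\infty$. The half-planes $H_\theta$, called \emph{fibers}, are discs with boundary $A$, and rotation identifies them all with one round disc $H$. A \emph{closed $n$--braid} $K$ misses $A$ and crosses each fiber positively in $n$ points. These points trace a loop of configurations in $H$, and so give a conjugacy class in $B_n$. We read words in the direction of increasing $\theta$, and we orient $H$ so that $\sigma_i$ is a counterclockwise half twist.

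Let $F$ be a compact oriented surface in $S^3$ with $\partial F=K$, transverse to $A$. The points of $F\cap A$ are its \emph{vertices}. A small isotopy, which keeps $K$ and the vertices fixed, makes $F$ \emph{generic}: it is orthogonal to $A$ and flat near each vertex, and elsewhere $\theta$ is a Morse function on $F$ with distinct critical values.

A regular fiber meets $F$ in circles and arcs, and each vertex is an end of exactly one arc. The orientation of $F$ and the direction of $\theta$ orient these curves. Since $K$ always crosses the fibers in the same direction, we can fix the convention so that all points of $K\cap H_\theta$ are terminal points. A vertex is \emph{positive} if arcs begin there and \emph{negative} if they end there. Thus each arc runs from a positive vertex either to $K$ (an \emph{$a$--arc}) or to a negative vertex (a \emph{$b$--arc}). If there are $P$ positive and $N$ negative vertices, then
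\[ n=P-N,\qquad v=P+N. \]

\begin{definition}
A generic surface is \emph{tiled} if no regular fiber meets it in a circle. It is \emph{essential} if, in addition, each $b$--arc has points of $K$ on both sides of it in its fiber.
\end{definition}

These are the embeddable tiled surfaces and the essential tiled surfaces of \cite{BH}.

\section{Embeddability and the boundary word}\label{sec:movies}

\subsection{Movies}

Mark $P$ positive and $N$ negative vertices on $\partial H$, where $n=P-N\ge1$. Number the positive ones $1,\dots,P$ counterclockwise. Let $i_+$ be a point of $\partial H$ just clockwise of $i$, and $i_-$ a point just counterclockwise of $i$. For an arc leaving $i$, the point $i_+$ is on its left and $i_-$ is on its right.

\begin{definition}
A \emph{frame} is a set of $N$ disjoint chords, each joining a negative vertex to a positive one. The ends of a chord are \emph{partners}, and the $n$ positive vertices without partners are \emph{free}. A \emph{move} is a triple $(i,j,\eps)$ with $1\le i<j\le P$ and $\eps=\pm$. It is \emph{allowed} in a frame if
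\begin{equation}\label{eq:allowed}
\text{no chord of the frame separates $i_\eps$ from $j_\eps$.}
\end{equation}
The move exchanges the partners of $i$ and $j$, where ``none'' counts as a partner. (The proof of Lemma~\ref{lem:build} shows that the result is again a frame.) A \emph{movie} is a frame together with a sequence of moves, each allowed in its turn, which leads back to that frame.
\end{definition}

The \emph{graph} of a movie has vertices $1,\dots,P$ and one edge $ij$ for each move $(i,j,\eps)$. To define its \emph{word}, take as base points for $B_P$ one \emph{marker} just inside each positive vertex. The counterclockwise half twist along the chord from $i$ to $j$ is the band generator
\[ a_{j,i}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}. \]
Form the product of the $a_{j,i}^{\,\eps}$ over the moves, in order. A strand of this braid which starts at a free vertex is at a free vertex after every move. Keep these $n$ strands and erase the others. The resulting element of $B_n$ is the word of the movie.

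\subsection{From a surface to a movie}

\begin{lemma}\label{lem:read}
The arcs of a generic surface $F$, which need not be tiled, determine a movie. Its word represents the conjugacy class of the closed braid $K=\partial F$.
\end{lemma}

\begin{proof}
In a regular fiber, the ends of the $b$--arcs determine a frame. Every arc reaches $A$. So the disc in the fiber bounded by a circle of $F$ contains no arc, and hence no point of $K$. It follows that a maximum, a minimum, or a saddle involving a circle changes the arcs only by an isotopy which fixes their ends.

At any other saddle two different arcs, starting at vertices $i<j$, exchange their terminal parts along a band. Orientations are respected, so the band is on the left of both arcs or on the right of both. Put $\eps=+$ or $-$ accordingly. Going from $i_\eps$ beside the first arc, along the band, and back beside the second arc, we reach $j_\eps$ without crossing any arc. So $(i,j,\eps)$ is an allowed move. These moves make up the movie.

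In a regular fiber, slide the points of $K$ back along their $a$--arcs to the markers at the free vertices. Up to homotopy, this path of configurations varies continuously with $\theta$ except at the moves. So the braid of $K$ is conjugate to the product, over the moves, of the paths which go out along the old $a$--arcs and come back along the new ones.

At the move $(i,j,\eps)$, the two branches entering the saddle form an arc $\gamma$ from $i$ to $j$. All travel other than that beside $\gamma$ is retraced, and cancels. What remains is this: the marker at $i$ runs beside $\gamma$ to $j$ if $i$ was free, and the marker at $j$ runs beside $\gamma$ to $i$ if $j$ was free. Each has the saddle on its left if $\eps=+$, and on its right if $\eps=-$. The other markers stay at the edge of $H$, and $\gamma$ is isotopic to the chord $ij$ away from them. This motion is $a_{j,i}^{\,\eps}$ with only the free strands kept.
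\end{proof}

The arcs $\gamma$ lie in different fibers. Together with the positive vertices they form a copy $G\subset F$ of the graph of the movie. Around each vertex the edges of $G$ occur in the order of increasing $\theta$, which is the order of the moves. Since $F$ is oriented, we conclude:
\begin{equation}\label{eq:ribbon}
\text{the movie determines a regular neighborhood of $G$ in $F$, up to homeomorphism.}
\end{equation}

\subsection{From a movie to a surface}

\begin{lemma}\label{lem:build}
Every movie is the movie of a tiled surface. Any tiled surface $F$ is obtained from a regular neighborhood of $G$ by attaching a collar of $\partial F$ and $N$ discs.
\end{lemma}

\begin{proof}
Draw the chords of the first frame, and draw a short arc into $H$ from each free vertex. Short arcs do not separate $H$. So \eqref{eq:allowed} says that $i_\eps$ can be joined to $j_\eps$ by a path which misses all the arcs. Use this path to attach a band to the arcs at $i$ and $j$. The band meets both on the same side. Surgery along it therefore respects orientations, and it gives disjoint arcs with the two terminal points exchanged. An isotopy fixed near $\partial H$ makes the $b$--arcs straight and the $a$--arcs short again.

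Do this for each move as $\theta$ goes from $0$ to $2\pi$. The last picture agrees with the first, so the arcs sweep out an embedded oriented surface. The inner ends of the $a$--arcs sweep out its boundary, a closed braid. The surface is tiled and has the given movie.

On any tiled surface the oriented arcs are the trajectories of a flow. Its sources are the positive vertices and its sinks are the negative ones. The graph $G$ consists of the sources, the saddles, and the trajectories entering saddles. Choose a regular neighborhood of $G$ whose boundary is transverse to the flow. Every trajectory which leaves it runs to $\partial F$ or to a negative vertex. Hence the rest of $F$ consists of a collar of $\partial F$ and one disc about each negative vertex.
\end{proof}

In particular, a tiled surface with $s$ moves has Euler characteristic $P-s+N$, and it is connected exactly when $G$ is. So it is a disc exactly when its movie is a disc movie in the following sense.

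\begin{definition}
A \emph{disc movie} is a movie with connected graph and $P+N-1$ moves. It is \emph{essential} if, in every frame, each chord has free vertices on both sides.
\end{definition}

An $a$--arc lies on the same side of each $b$--arc as its free vertex. So a tiled disc is essential exactly when its movie is.

\begin{example}
Place vertices $w,1,2,3,4$ counterclockwise, with $w$ negative, and start with the chord $w2$. The move $(2,3,+)$ is not allowed, but
\[ (2,3,-),\quad(1,2,+),\quad(2,3,+),\quad(3,4,+) \]
is an essential disc movie. The product of band generators is $\sigma_2^{-1}\sigma_1\sigma_2\sigma_3$. Erasing the strand which starts at $2$ leaves the word $\sigma_1\sigma_2\in B_3$.
\end{example}

\section{Listing the unknotted closed braids}\label{sec:enum}

For given $n$ and $v$ there are finitely many disc movies, and the definitions tell us how to list them. By Lemmas~\ref{lem:read} and~\ref{lem:build}, the word of each has unknotted closure. Here is the converse.

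\begin{prop}\label{prop:complete}
If the closure of $\beta$ bounds a disc $D$ with $v$ vertices, then $\beta$ is conjugate to the word of an essential disc movie with at most $v$ vertices.
\end{prop}

\begin{proof}
We use induction on $v$. Make $D$ generic, and let $F$ be a tiled surface with the same movie. By Lemma~\ref{lem:read}, $\partial F$ represents the conjugacy class of $\beta$. In particular $\partial F$ is connected. By \eqref{eq:ribbon}, a regular neighborhood of $G$ in $F$ is homeomorphic to a subsurface of $D$, so it has genus zero. By Lemma~\ref{lem:build}, $F$ has genus zero too. The component $D'$ of $F$ which contains $\partial F$ is therefore a tiled disc with at most $v$ vertices.

If $D'$ is essential, its movie is the one we want. If not, some $b$--arc has only $b$--arcs on one side of it. An outermost one cuts from its fiber a half-disc whose interior misses $D'$. Pushing $D'$ across this half-disc removes two vertices and does not move $\partial D'$. The inductive hypothesis applies to the new disc.
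\end{proof}

Birman and Hirsch generate the list by starting from discs with $N=0$ and adding negative vertices one at a time. The next lemma is needed only to see that this procedure misses nothing. The operation in it is their stabilization along an $ab$--singularity.

\begin{lemma}\label{lem:stab}
From a disc movie with $N>0$ one can delete a negative vertex and a move so as to leave a disc movie. If the first is essential, so is the second.
\end{lemma}

\begin{proof}
The graph is connected, so some move $(i,j,\eps)$ passes a negative vertex $w$ to a vertex which was free. Delete $w$, its chord in every frame, and this move. The frames just before and after the deleted move now agree. The other moves are still allowed, since there are fewer chords. During the original movie the partner of $w$ travels around a closed path in the graph which uses the deleted edge exactly once. So the graph remains connected. Finally, every vertex which was free is still free.
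\end{proof}

\section{The halting bound}\label{sec:halt}

Let $K$ be the closure of a word $\beta\in B_n$ of length $k$ and exponent sum $e$. Assume that $K$ is a knot and that $n\geq2$.

\subsection{The triangulation}

Double every strand, replacing $\sigma_i^{\pm1}$ by $(\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i})^{\pm1}$, and append $\sigma_1^{-2e}$. This gives a closed $2n$--braid $L=K\cup K'$ with $c\le6k$ crossings. It bounds an annulus $R$ which misses $A$. The appended twists make the linking number zero, so $K'$ is a longitude of $K$. If $K$ is unknotted, then $L$ is the two-component unlink.

In our triangulations two simplices may have several faces in common.

\begin{lemma}\label{lem:tri}
There is a triangulation of $S^3$ with at most $126k$ tetrahedra, in which $L$ is a union of edges and $A$ is a union of four edges.
\end{lemma}

\begin{proof}
Draw the closed braid diagram of $L$ on the sphere $\{z=0\}\cup\{\infty\}$. It is connected, because every generator occurs in $\beta$. Around each crossing draw a small square whose diagonals are the two strands. The squares and the $2c$ arcs of the diagram between them cut the rest of the sphere into polygons, with $8c$ sides in all. Cone each polygon from an interior point. In the two polygons which meet $A$, use the point on $A$.

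Now thicken each square to a tetrahedron whose top edge is the overpass and whose bottom edge is the underpass. What lies above is a ball with $10c$ triangles on its boundary, and the same is true below. Cone each ball from a point of $A$, with $A$ running along cone lines. The number of tetrahedra is $c+20c\le126k$.
\end{proof}

\subsection{A lightest splitting sphere}\label{sub:sphere}

Let $\tau$ be the number of tetrahedra. A closed surface is \emph{normal} if it meets each tetrahedron in discs which are triangles (four types) or quadrilaterals (three types). Its \emph{coordinates} are the $7\tau$ numbers of discs of each type. We use two elementary facts \cite{Hak}; see \cite[Section 5]{Has} or \cite[Section 5]{HLP}.
\begin{itemize}
\item[(N1)] A vector of non-negative integers gives the coordinates of a normal surface if and only if it uses at most one quadrilateral type in each tetrahedron and satisfies the \emph{matching equations}. These say that in each face the number of arcs cutting off a given corner is the same when counted from either side. The surface is unique up to an isotopy preserving the triangulation.
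\item[(N2)] Suppose that the coordinates of a normal surface $S$ are the sum of those of normal surfaces $F_0$ and $F_1$, whose discs meet transversely in arcs. Then $S$ is obtained, up to such an isotopy, by cutting along every curve of $F_0\cap F_1$ and regluing there in a prescribed one of the two ways which remove the crossing. This is the \emph{regular exchange} along the curve.
\end{itemize}

The \emph{weight} of a surface in general position is the number of points in which it meets the edges. Call a closed surface in $S^3\setminus L$ \emph{odd} if it meets a path from $K$ to $K'$ an odd number of times. This parity does not depend on the path, and it is additive modulo $2$. A sphere is odd exactly when it separates $K$ from $K'$. Surgery on an odd sphere, along a disc missing $L$, gives two spheres of which one is odd.

Assume from now on that $K$ is unknotted, so that odd spheres exist. We begin with Kneser's normalization argument.

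\begin{lemma}\label{lem:normal}
Some odd sphere of least weight is normal.
\end{lemma}

\begin{proof}
Among odd spheres of least weight, choose $S$ to meet the faces in the fewest circles. There are then no such circles, since surgery along an innermost one would give a better choice.

Let $\Delta$ be a tetrahedron. Being odd, $S$ is not contained in $\Delta$. If some components of $S\cap\Delta$ are not discs, take one of their boundary curves which is innermost on $\partial\Delta$ among all such curves. A parallel curve on $S$, just inside $\Delta$, bounds a disc in $\Delta$ whose interior misses $S$. Surgery along it gives two spheres of positive weight, so the odd one is lighter than $S$. Hence $S\cap\Delta$ consists of discs.

If one of these discs meets an edge twice, take a shortest segment of that edge with both ends on one disc. Each disc separates $\Delta$, so the interior of the segment misses $S$. Pushing the disc across the segment lowers the weight by two. So every disc meets each edge at most once, and is a triangle or a quadrilateral.
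\end{proof}

Fix such a sphere $S$.

\begin{lemma}\label{lem:fund}
The coordinate vector of $S$ is not the sum of those of two non-empty normal surfaces.
\end{lemma}

\begin{proof}
Suppose that it is, and call the surfaces $F_0$ and $F_1$. Both miss $L$. Draw their arcs in the faces as straight segments, with distinct ends in the open middle thirds of the edges. Make them transverse, and remove any curve of intersection lying inside one tetrahedron by an innermost disc isotopy. The curves of $F_0\cap F_1$ cut the two surfaces into \emph{patches}, each of which meets a face. We will make an odd sphere from some but not all of the patches, and then show that it can be made lighter than $S$.

\medskip
\emph{An odd sphere which omits a patch.}
For a set $C$ of curves of $F_0\cap F_1$, let $\Sigma_C$ be the abstract closed surface obtained from the disjoint union $F_0\sqcup F_1$ by regular exchanges along the curves in $C$. It is disconnected when $C$ is empty. By (N2), it is the sphere $S$ when $C$ contains every curve. All the $\Sigma_C$ are glued from the same patches along circles, so they all have Euler characteristic $2$.

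Choose $C$ maximal with $\Sigma_C$ disconnected. Some curves are not in $C$, and an exchange along any one of them makes the surface connected. This has three consequences:
\begin{itemize}
\item $\Sigma_C$ has exactly two components;
\item each remaining curve is a crossing of one component with the other, so each component is embedded once its corners are rounded;
\item no remaining curve separates both components, since otherwise the exchange would join the four halves in two pairs.
\end{itemize}
Closed surfaces in $S^3$ are orientable, and the two Euler characteristics add up to $2$. So the components are a sphere $Q$ and a torus $T$. One of them is odd, because $S$ is. If $Q$ is odd, it is the sphere we want.

Suppose that $T$ is odd. Every curve of $Q\cap T$ separates $Q$, so none of them separates $T$. But $Q$ separates $S^3$, so all of them together do separate $T$. There are therefore at least two, and $Q$ contains disjoint innermost discs $E_1$ and $E_2$. Their boundaries cut $T$ into annuli $T_1$ and $T_2$. The two embedded spheres $T_i\cup E_1\cup E_2$ add up to $T$ modulo $2$. So one of them is odd, and it omits the other annulus.

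\medskip
\emph{Omitting a patch lowers the weight.}
Let $S'$ be the odd sphere just found. Choose a generic point $p$ which lies in an omitted patch and in a face $XYZ$. Say that $p$ is on an arc cutting off $X$. In barycentric coordinates, an arc cutting off a corner has that corner's coordinate greater than $1/3$ throughout. So one of the other two coordinates of $p$, say the $Z$--coordinate, is less than $1/3$.

Replace the edge $XY$ by the broken line $XpY$. The broken line misses the arcs cutting off $Z$. Every other arc in the face is straight and separates $X$ from $Y$, so it meets the broken line once, just as it meets $XY$ once. Thus the number of points in which the new $1$--skeleton meets $F_0\cup F_1$ is still the weight of $S$. One of these points is $p$, which is not on $S'$.

The edge $XY$ meets $F_0\cup F_1$, so it is not part of $L$. An ambient isotopy across the triangle $XpY$, fixing all other edges, carries the new $1$--skeleton to the old one. It carries $S'$ to an odd sphere which is lighter than $S$. This is a contradiction.
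\end{proof}

\subsection{Bounding the number of vertices}

\begin{lemma}\label{lem:carry}
Every coordinate of $S$ is at most $16^{\tau}$.
\end{lemma}

\begin{proof}
Let $x$ be the coordinate vector and $m$ its largest entry. For $0\le j<m$ put $x^{(j)}=\lfloor jx/m\rfloor$, rounding each entry down. In each tetrahedron let $q$ be the quadrilateral type used by $S$, or any type if none is used. For each of the four triangle types $a$ in that tetrahedron there is a \emph{carry}
\[ \bigl\lfloor j(x_a+x_q)/m\bigr\rfloor-x^{(j)}_a-x^{(j)}_q\ \in\ \{0,1\}. \]
These $4\tau$ carries can take at most $16^\tau$ sets of values. If $m>16^\tau$, two indices $j<j'$ have the same carries. Put $y=x^{(j')}-x^{(j)}$.

Consider a matching equation, and let $r$ be the common value of its two sides at $x$. After we drop the unused quadrilateral types, each side has the form $x_a$ or $x_a+x_q$. Its value at $x^{(j)}$ is $\lfloor jr/m\rfloor$ in the first case, and $\lfloor jr/m\rfloor$ minus a carry in the second. The carries cancel in $y$, so at $y$ both sides equal $\lfloor j'r/m\rfloor-\lfloor jr/m\rfloor$. Hence $y$ satisfies the matching equations.

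Also $0\le y\le x$, and where $x$ has the entry $m$, the entry of $y$ is $j'-j$, which lies strictly between $0$ and $m$. By (N1), $y$ and $x-y$ are the coordinates of non-empty normal surfaces. This contradicts Lemma~\ref{lem:fund}.
\end{proof}

\begin{hthm}\label{thm:halt}
If the closure $K$ of a word of length $k$ in the Artin generators of $B_n$ is the unknot, then $K$ bounds a disc with at most $6\cdot2^{504k}$ vertices.
\end{hthm}

\begin{proof}
If $n=1$, one vertex suffices. Otherwise take the sphere $S$ above. An edge of a tetrahedron meets two triangle types and at most one quadrilateral type of $S$. Since $A$ consists of four edges, Lemma~\ref{lem:carry} gives $|S\cap A|\le12\cdot16^\tau$.

Make $S$ transverse to the annulus $R$. If a curve of $S\cap R$ bounds a disc in $R$, do surgery on $S$ along an innermost such disc and keep the odd sphere. This adds no intersections with $A$, because $R$ misses $A$. Repeat until all curves of $S\cap R$ are cores of $R$. At least one remains, since $S$ separates $K$ from $K'$.

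Now $S$ contains two innermost discs with disjoint interiors. One of them, $E$, meets $A$ at most $6\cdot16^\tau$ times. The union of $E$ with the part of $R$ between $\partial E$ and $K$ is an embedded disc bounded by $K$, and it meets $A$ only in $E$. Finally $\tau\le126k$ by Lemma~\ref{lem:tri}.
\end{proof}

For $n\ge2$ we have $k\geq 1$ and $t\ge432k+272$, so the number \eqref{eq:BH} exceeds $2^{3024k}$. Thus Theorem~\ref{thm:halt}, with Proposition~\ref{prop:complete}, contains the Halting Theorem of \cite{BH}.

\section{The algorithm}\label{sec:alg}

Given a knot diagram, first convert it to the closure $K$ of a word $\beta\in B_n$, say of length $k$. Then run the following.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\tt
(1) for $N=0,1,2,\dots$ while $n+2N\le6\cdot2^{504k}$\\
(2) \quad for each essential disc movie with $N$ negative\\
\hspace*{5em} and $n+N$ positive vertices\\
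(3) \qquad compute its word $W$\\
(4) \qquad if $W$ is conjugate to $\beta$, answer "unknot" and stop\\
(5) answer "knotted"}}
\end{center}

\begin{theorem}\label{thm:main}
With no bound in line {\rm(1)}, the words $W$ represent exactly the conjugacy classes in $B_n$ whose closures are the unknot. With the stated bound, or any larger one, the list is finite, and $K$ is the unknot if and only if $\beta$ is conjugate to a word on it. The same holds if the discs in line {\rm(2)} are generated from those with no negative vertices by adding negative vertices one at a time, as in \cite[Theorem 6.1]{BH}.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:read} and~\ref{lem:build}, every $W$ represents the boundary of an embedded disc. By Proposition~\ref{prop:complete}, every braid with unknotted closure is conjugate to some $W$. If $K$ is unknotted, Theorem~\ref{thm:halt} and Proposition~\ref{prop:complete} provide such a $W$ for $\beta$ with $n+2N\le6\cdot2^{504k}$. Each pass through line (2) is a finite search, and line (4) is decidable.

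For the last statement, apply Lemma~\ref{lem:stab} $N$ times. Every essential tiled disc is then reached from one with the same positive vertices and no negative ones, through essential tiled discs. So the two procedures give the same list.
\end{proof}

\begin{remark}
We have not tried to optimize the constant $504$, and the search is still far too long to be practical. Birman and Hirsch also ask for an explicit halting bound obtained from foliations alone. Since Section~\ref{sec:halt} uses a triangulation, we do not answer that question.
\end{remark}

\end{document}
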